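\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Entropy decay for boundary-driven lattice gases]{Lyapunov functionals and entropy decay for boundary-driven lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
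We construct Lyapunov functionals for a class of exclusion processes with weakly configuration-dependent rates, coupled to reservoirs at arbitrary densities. The class includes non-gradient models, whose steady state is neither reversible nor explicit. On every network the functionals decay at a rate proportional to the first Dirichlet eigenvalue. This bounds the spectral gap and the mixing time, and gives a modified logarithmic Sobolev inequality for the steady state with a constant independent of the volume. In a box of side $N$, in any dimension, we obtain Poincar\'e and entropy--entropy production inequalities relative to the steady state, with constants of the optimal order $N^2$. We also treat stronger speed changes under weak driving, and deduce exponential decay of the large deviation functional along the hydrodynamic equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

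\subsection{The setting}

Bodineau, Lebowitz, Mouhot and Villani \cite{BLMV} found Lyapunov functionals for nonlinear diffusions with non-homogeneous Dirichlet data. For the porous medium equation they proved exponential decay, at a rate given by the first Dirichlet eigenvalue. Their functionals come from particle systems whose steady state remains a product measure out of equilibrium. This is exceptional: usually the steady state has long-range correlations, and its large deviation functional is non-local \cite{DLS,BDGJL}. We look for a quantitative $H$-theorem in that situation, at the level of the particle system.

Let $V$ be a set of $n$ sites. For $\eta\in\{0,1\}^V$, we write $\eta^x$ for $\eta$ flipped at $x$, $\eta^{xy}$ for $\eta$ with the values at $x,y$ exchanged, and $\eta^{x,e}$ for $\eta$ with the value at $x$ set to $e$. Let $D_xf(\eta)=f(\eta^x)-f(\eta)$. We study the semigroup $P_t=e^{tL}$, where
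\begin{multline*}
Lf(\eta)=\sum_{\{x,y\}}c_{xy}(\eta)\big[f(\eta^{xy})-f(\eta)\big]\\
+\sum_x\kappa_x\big[\rho_xf(\eta^{x,1})+(1-\rho_x)f(\eta^{x,0})-f(\eta)\big].
\end{multline*}
The rates $c_{xy}=c_{yx}\ge0$ do not depend on $\eta_x,\eta_y$. The first sum, called the bulk generator, is therefore a symmetric matrix. The sites with $\kappa_x>0$ are coupled to reservoirs of densities $\rho_x\in(0,1)$.

Put $p_{xy}=\min_\eta c_{xy}(\eta)$. The first Dirichlet eigenvalue of the network is
\[
\lambda:=\min_{\sum\varphi_x^2=1}\Big(\sum_{\{x,y\}}p_{xy}(\varphi_x-\varphi_y)^2+\sum_x\kappa_x\varphi_x^2\Big).
\]
We assume $\lambda>0$. The process is then irreducible, and we call $\nu$ its stationary measure.

For three distinct sites, let $\delta(x,y,z)$ be the largest of $\|D_xc_{yz}\|_\infty$, $\|D_yc_{xz}\|_\infty$ and $\|D_zc_{xy}\|_\infty$. Our hypothesis on the speed change is
\begin{equation}\label{H}
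\sum_{z\ne x,y}\delta(x,y,z)\le\varepsilon\,p_{xy}\qquad\text{for all }x\neq y.
\end{equation}
Except in Section \ref{sec:strong}, we take $\varepsilon=1/2000$. No gradient condition is imposed, and the densities $\rho_x$ need not be close to each other.

\begin{examples}\label{ex}
(1) Simple exclusion on any network satisfies \eqref{H}.

(2) On a subset of $\mathbb Z^d$, take any bounded rates $a_{xy}(\eta)$ of the above type which vanish for $|x-y|>r$ and depend only on sites within distance $r$ of $x$. The constrained rates of the porous medium model \cite{GLT} are an example. Add stirring at a constant rate between all sites at distance at most $2r$. Then \eqref{H} holds once this rate exceeds $C(d,r)\|a\|_\infty$, whatever the volume.

(3) Allow $m\ge2$ particles per vertex, with nearest-neighbour jumps $u\to v$ at rate $n_u(m-n_v)(1+a(n_u-1,n_v))$, where $a$ is symmetric and $m\|a\|_\infty$ is small. Replace each vertex by $m$ sites. Set $c_{xy}=1+a(n_u-\eta_x,n_v-\eta_y)$ for $x$ over $u$ and $y$ over $v$, and stir the sites over each vertex at a large rate. This does not alter the dynamics of $(n_u)$, and \eqref{H} holds.
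\end{examples}

\subsection{The main results}

For a probability measure $\mu$ and a function $f>0$, we introduce the Fisher information
\[
I(f|\mu):=\frac12\sum_{x}\sum_\eta\sqrt{\mu(\eta)\mu(\eta^x)}\;\Phi\big(f(\eta),f(\eta^x)\big),
\]
where
\[
\Phi(a,b):=(a-b)^2\Big(\frac1a+\frac1b\Big).
\]
For real $f$, we define $J(f|\mu)$ in the same way, with $(a-b)^2$ in place of $\Phi(a,b)$.

\begin{theorem}\label{th1}
For all $\mu$, $f>0$ and $t\ge0$,
\begin{equation}\label{main}
I(P_tf|\mu)\le e^{-\lambda t/64}\,I(f|\mu P_t).
\end{equation}
The same holds for $J$ and real $f$. In particular $I(\cdot|\nu)$ and $J(\cdot|\nu)$ are Lyapunov functionals. Every non-zero eigenvalue of $L$ has real part at most $-\lambda/128$, and
\begin{equation}\label{mix}
\max_\eta\|P_t(\eta,\cdot)-\nu\|_{\rm TV}\le2n\,e^{-\lambda t/128}.
\end{equation}
\end{theorem}

\begin{remark}
The constants are absolute, and we have not optimized them. For constant rates the spectral gap equals $\lambda$ \cite{Sal,SS}, so the order of the rate is the right one.
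\end{remark}

The second result describes the steady state. Let $\cP_R$ be the set of probability measures of \emph{finite energy}, in the sense that $\mu(\eta^x)\le R\mu(\eta)$ for all $\eta$ and $x$. We fix $R$ such that $R^{-1}\le\rho_x/(1-\rho_x)\le R$ at all reservoirs. We write $\mu[f]$ for the expectation, and $\Ent_\nu(f)=\nu[f\ln f]-\nu[f]\ln\nu[f]$.

\begin{theorem}\label{th2}
The set $\cP_{R'}$ is invariant under the dynamics for each $R'\ge R$, and $\nu\in\cP_R$. For all $f>0$ and all real $g$,
\begin{equation}\label{mlsi}
\Ent_\nu(f)\le2R\sum_x\nu\Big[\frac{(D_xf)^2}{f}\Big],\qquad
\Var_\nu(g)\le4R\sum_x\nu\big[(D_xg)^2\big].
\end{equation}
If $|D_xg|\le1$ for all $x$, then $\nu(g-\nu[g]\ge u)\le e^{-u^2/(24Rn)}$ for $u\ge0$.
\end{theorem}

The third result concerns the entropy produced by the dynamics itself. We say that the network has \emph{size $N$ and dimension $d$} if $n\le N^d$ and $V$ is a disjoint union of paths of at most $N$ sites, with $p_{xy}\ge1$ along each path and $\kappa_x\ge1$ at its first site. A box of side $N$ in $\mathbb Z^d$, with reservoirs on two opposite faces or on the whole boundary, is the basic example. Let $H(\mu|\nu)=\Ent_\nu(\mu/\nu)$ and
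\[
\cE(g):=-\nu[gLg]=\frac12\sum_{\eta\neq\eta'}\nu(\eta)L(\eta,\eta')\big(g(\eta')-g(\eta)\big)^2 .
\]

\begin{theorem}\label{th3}
On a network of size $N$ and dimension $d$, every $g$ satisfies
\begin{equation}\label{poinc}
\Var_\nu(g)\le C(d,R)\,N^2\,\cE(g).
\end{equation}
If $\mu_0\in\cP_{R'}$ with $R'\ge R$, then $\mu_t=\mu_0P_t$ satisfies
\begin{equation}\label{eep}
\dt H(\mu_t|\nu)\le-\frac{H(\mu_t|\nu)}{CN^2},\qquad
H(\mu_t|\nu)\le e^{-t/(CN^2)}H(\mu_0|\nu),
\end{equation}
where $C$ depends only on $d$ and $R'$.
\end{theorem}

\begin{remark}
The admissible initial laws include all product measures with densities bounded away from $0$ and $1$, and all tilts of $\nu$ by bounded fields. In a box, with bounded finite-range rates, the order $N^2$ cannot be improved. One sees this at equal reservoir densities, by testing slowly varying linear functions.
\end{remark}

\begin{remark}
There are two limitations. Condition \eqref{H} lets a site influence a bond only if it can exchange with both ends of that bond. It therefore excludes speed changes on $\mathbb Z^d$ with single occupancy and only nearest-neighbour exchanges. Also, we do not prove \eqref{eep} with a constant independent of $R'$.
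\end{remark}

\subsection{Heuristic for the entropy structure}

The derivative $D_xP_tf$ follows one extra particle added at $x$. This particle diffuses and is absorbed by the reservoirs, which is the origin of $\lambda$. When the rates depend on the configuration, it also feels a drift. The drift would average to zero under a locally exchangeable measure. Under $\nu$ it leaves an error governed by the gradient of the chemical potential $\ln(\nu(\eta^{x,1})/\nu(\eta^{x,0}))$, about which little is known.

The weight in $I$ removes the need to estimate this gradient. The functions $\nu(\eta^{x,0})$ and $\nu(\eta^{x,1})$ solve the same linear equation in the bulk. Their geometric mean is therefore a strict supersolution, with a gain equal to the square of the unknown gradient. This gain absorbs the error. Both scale in the same way when the two functions are multiplied by different constants, so $\varepsilon$ does not depend on the reservoirs.

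\subsection{Some references on open lattice gases}

In equilibrium, diffusive spectral gap and entropy estimates go back to Lu and Yau \cite{LY}. For simple exclusion with equal reservoirs, Salez \cite{Sal} determined the gap and the mixing time on every network. Caputo, M\"unch and Salez \cite{CMS} proved entropy contraction for that model. Their criterion needs a coupling of the time-reversed process, whose rates involve $\nu$. On a segment, a logarithmic Sobolev inequality for product measures with a smooth profile is proved in \cite{GJMM}.

With unequal reservoirs, mixing times of simple exclusion are studied in \cite{GNS,Tr} on a segment, and by Schulman and Sinclair \cite{SS} on general graphs. Gaps of open exchange models are identified in \cite{CQS}. The steady state of simple exclusion is strongly Rayleigh, which gives concentration \cite{PP} and functional inequalities for auxiliary dynamics \cite{HS}. These works rely on duality, stirring representations or negative dependence, which are lost when the rates depend on the configuration. For boundary-driven oscillator chains, Lu \cite{Lu} obtains a volume-independent logarithmic Sobolev inequality when the anharmonicity is $O(N^{-3})$; our smallness condition does not involve the volume. We know of no earlier proof of \eqref{poinc} or \eqref{eep} for the correlated steady state, even for constant rates.

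Several ingredients are borrowed. Differentiating a Fisher information along the flow is the method of Bakry and \'Emery \cite{BE}. The first inequality in \eqref{mlsi} has the form introduced for product measures by Bobkov and Ledoux \cite{BL}. Monotone couplings for exclusion with speed change were developed by Gobron and Saada \cite{GS}. The gain from a concave weight is that of Caccioppoli's inequality. Lemma \ref{mp} is an analogue, for all measures of finite energy, of the moving particle lemma of Quastel and Yau for product measures \cite{Q}.

\subsection{Plan of the paper}

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}. Section \ref{sec:strong} allows $\varepsilon=1/4$ when the driving is weak. Section \ref{sec:ld} returns to the macroscopic equation and its large deviation functional.

\section{Proof of Theorem \ref{th1}}\label{sec:1}

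\subsection{A coupling}

A \emph{marked state} $s$ is a configuration in which one site, the mark, carries the symbol $*$. Replacing $*$ by $0$ or $1$ gives the lower and upper configurations $s^0$ and $s^1$. A pair of sites $\tau=\{y,z\}$ acts on marked states by exchanging symbols. Put
\[
c_\tau(s):=\min\big(c_\tau(s^0),c_\tau(s^1)\big)\ge p_\tau .
\]
Let $Q_0$ be the generator which sends $s$ to $\tau s$ at rate $c_\tau(s)$. It is symmetric.

A \emph{cell} $\cC$ consists of the six marked states which carry the symbols $1,0,*$ on a given triple of sites and have given values elsewhere. Write $\delta_\cC$ for the value of $\delta$ on this triple. Denote by $(i,j)$ the state of $\cC$ with the particle at $i$, the hole at $j$ and the mark at the third site $k$. Its lower configuration depends only on $i$, and its upper configuration only on $j$. For $s=(i,j)$, set
\[
\alpha_{ij}=c_{ij}(s^0)-c_{ij}(s),\qquad\beta_{ij}=c_{ij}(s^1)-c_{ij}(s).
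\]
These numbers are symmetric in $i,j$ and lie in $[0,\delta_\cC]$, and one of them is zero. Define, on $\cC$,
\[
\cB_\cC u(i,j):=\alpha_{ij}\big[u(j,k)-u(i,k)\big]+\beta_{ij}\big[u(k,i)-u(k,j)\big].
\]
Let $\mathcal U_\cC$ be the generator which jumps at rate one to each other state of $\cC$. Let $\mathcal T_\cC$ be the generator which performs each of the three transpositions at rate one. All three operators are set to zero outside $\cC$. With $K=400$, we put
\[
Q:=Q_0+\sum_\cC\Big(\cB_\cC+K\delta_\cC\,(\mathcal U_\cC-2\mathcal T_\cC)\Big).
\]

\begin{lemma}\label{coupling}
For $e=0,1$, the operator $Q$ acts on functions $s\mapsto f(s^e)$ as the bulk generator acts on $f$. If $(1+2K)\varepsilon\le1/2$, then for $s\ne s'$
\begin{equation}\label{rates}
Q(s,s')\ge\frac12\sum_\tau c_\tau(s)\mathbf 1_{s'=\tau s}+K\sum_{\cC\ni s,s'}\delta_\cC .
\end{equation}
Moreover, for the scalar product of the counting measure,
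\begin{equation}\label{skew}
\big|\langle u,Qv\rangle-\langle v,Qu\rangle\big|\le6\sum_\cC\delta_\cC\,\osc_\cC u\,\osc_\cC v .
\end{equation}
\end{lemma}

\begin{proof}
The operator $Q_0$ misses part of an exchange $\tau$ in $s^e$ only if $\tau$ avoids the mark and carries a particle and a hole. The pair $\tau$ and the mark then determine a cell. For $u(i,j)=a_i$ we have $\cB_\cC u=\alpha_{ij}(a_j-a_i)$, and for $u(i,j)=b_j$ we have $\cB_\cC u=\beta_{ij}(b_i-b_j)$. These are exactly the missing terms. The operator $\mathcal U_\cC-2\mathcal T_\cC$ annihilates functions of a single index. This proves the first claim.

The negative entries of $\cB_\cC$ occur only at transpositions, and are at least $-\delta_\cC$. A cell containing both $s$ and $\tau s\neq s$ lies over a triple containing $\tau$, and there is at most one such cell per triple. By \eqref{H}, we have $(1+2K)\sum\delta_\cC\le c_\tau(s)/2$, the sum being over these cells. This gives \eqref{rates}.

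Finally, only the operators $\cB_\cC$ fail to be symmetric. The brackets defining $\cB_\cC v(i,j)$ change sign when $i$ and $j$ are exchanged. Grouping the six states in three pairs gives $|\langle u,\cB_\cC v\rangle|\le3\delta_\cC\osc_\cC u\osc_\cC v$.
\end{proof}

\subsection{A convexity estimate}

Given positive $f$ and $\mu$, write
\[
F(s)=(f_0,f_1)=(f(s^0),f(s^1)),\qquad G(s)=(g_0,g_1)=(\mu(s^0),\mu(s^1)).
\]
Let $M(g_0,g_1)=\sqrt{g_0g_1}$, and abbreviate $M(s)=M(G(s))$ and $\Phi(s)=\Phi(F(s))$. Then $I(f|\mu)=\sum_sM(s)\Phi(s)$. The function $\Phi=f_1^2/f_0+f_0^2/f_1-f_0-f_1$ is convex, $M$ is concave, and both are homogeneous of degree one. Hence the remainders
\begin{align*}
\Gamma_\Phi(s,s')&:=\Phi(s')-\nabla\Phi(F(s))\cdot F(s'),\\
\Gamma_M(s,s')&:=\nabla M(G(s))\cdot G(s')-M(s')
\end{align*}
are non-negative. If $r=f_1/f_0$ and primes denote values at $s'$, then
\begin{equation}\label{breg}
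\Gamma_\Phi(s,s')=f_0'(r'-r)^2+f_1'(1/r'-1/r)^2 .
\end{equation}

\begin{lemma}\label{convex}
Let $\cC$ be a cell, or a pair $\{s,\tau s\}$ where $\tau$ contains the mark. Fix $s\in\cC$, and put $b_\Phi=\sum_{s'\in\cC}\Gamma_\Phi(s,s')$ and $b_M=\sum_{s'\in\cC}\Gamma_M(s,s')$. Then for all $s'\in\cC$, with $\gamma=2$,
\[
\big|\sqrt{\Phi(s')}-\sqrt{\Phi(s)}\big|\le4\sqrt{b_\Phi},\qquad
\big|\sqrt{M(s')}-\sqrt{M(s)}\big|\le\gamma\sqrt{b_M}.
\]
\end{lemma}

\begin{proof}
View each state as an edge joining its lower and upper configurations. Then $\cC$ is a hexagon or a path with two edges. Every vertex is within two steps of an endpoint of $s$.

Multiplying all lower values and all upper values of $\mu$ by two constants, we may assume $G(s)=(1,1)$. If $G(s')=(a,b)$, then $\Gamma_M(s,s')=\frac12(\sqrt a-\sqrt b)^2$. Summing over at most two edges shows that $\sqrt a$ and $\sqrt b$ are within $2\sqrt{b_M}$ of $1$. So is $\sqrt{M(s')}=(ab)^{1/4}$, which lies between them.

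For $\Phi$, by symmetry and homogeneity we may assume $F(s)=(1,r)$ with $r\ge1$. Write $F(s')=(a,rb)$. By \eqref{breg}, $\Gamma_\Phi(s,s')=|w|^2$, where
\[
w=\Big(\frac{r(b-a)}{\sqrt a},\ \frac{b-a}{\sqrt{rb}}\Big).
\]
In particular $|\sqrt b-\sqrt a|\le\sqrt{b_\Phi}/r$ along every edge. Hence $\sqrt a$ and $\sqrt b$ are within $2\sqrt{b_\Phi}/r$ of $1$. Now $\sqrt{\Phi(s')}$ is the length of the vector
\[
\Big(\frac{rb-a}{\sqrt a},\ \frac{rb-a}{\sqrt{rb}}\Big)=w+(r-1)\big(\sqrt a,\sqrt{b/r}\big).
\]
This vector is within $(1+2\sqrt2)\sqrt{b_\Phi}$ of its value $(r-1)(1,1/\sqrt r)$ at $s$.
\end{proof}

\subsection{The time derivative}

By continuity we may assume $\mu>0$. Fix $T$, and let $I(t)=I(P_tf|\mu P_{T-t})$. The vectors $F$ and $G$ now refer to $P_tf$ and $\mu P_{T-t}$. Put
\[
\Gamma(s,s'):=M(s)\Gamma_\Phi(s,s')+\Phi(s)\Gamma_M(s,s').
\]
Denoting by $x$ the mark of $s$, we claim that
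\begin{equation}\label{diss}
-I'(t)\ge\cD:=\frac12\sum_s\Big(\sum_{y\ne x}c_{xy}(s)\,\Gamma(s,\{x,y\}s)+\kappa_xM(s)\Phi(s)\Big).
\end{equation}
We treat the parts of the generator separately.

\smallskip
\emph{The bulk.} The bulk generator is symmetric. By Lemma \ref{coupling}, it contributes $QF$ to $\partial_tF$ and $-QG$ to $\partial_tG$. Its contribution to $I'$ is thus
\[
\langle M,Q\Phi\rangle-\langle\Phi,QM\rangle-\sum_{s\ne s'}Q(s,s')\Gamma(s,s').
\]
Fix a cell, and let $M^*$ and $\Phi^*$ be the maxima of $M$ and $\Phi$ on it. Apply Lemma \ref{convex} to $\Phi$ with base point a maximizer of $M$, and to $M$ with base point a maximizer of $\Phi$. Since $\osc u\le2\sqrt{\max u}\,\osc\sqrt u$ for $u\ge0$, we get
\begin{align*}
\osc_\cC M\,\osc_\cC\Phi&\le64\gamma\sqrt{M^*b_\Phi\,\Phi^*b_M}\\
&\le32\gamma\,(M^*b_\Phi+\Phi^*b_M)\le32\gamma\sum_{s,s'\in\cC}\Gamma(s,s').
\end{align*}
We have
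\begin{equation}\label{K}
192\gamma\le K,\qquad(1+2K)\varepsilon\le1/2 .
\end{equation}
So the error \eqref{skew} is absorbed by the second term of \eqref{rates}. The first term of \eqref{rates}, restricted to the moves of the mark, gives the first part of $\cD$.

\smallskip
\emph{A reservoir away from the mark.} Let $\Pi_y$ be the Markov kernel which resamples the site $y\ne x$. It contributes $\kappa_y(\Pi_y-1)F$ to $\partial_tF$ and $-\kappa_y(\Pi_y^{\mathsf T}-1)G$ to $\partial_tG$. Since $\Gamma_\Phi,\Gamma_M\ge0$, the contribution to $I'$ is at most
\[
\kappa_y\langle M,(\Pi_y-1)\Phi\rangle-\kappa_y\langle\Phi,(\Pi_y^{\mathsf T}-1)M\rangle=0 .
\]

\emph{The reservoir at the mark.} Put $\bar f=(1-\rho_x)f_0+\rho_xf_1$ and $\bar G=(g_0+g_1)(1-\rho_x,\rho_x)$. The state $s$ contributes
\[
\kappa_x\Big(M\,\nabla\Phi\cdot\big((\bar f,\bar f)-F\big)-\Phi\,\nabla M\cdot(\bar G-G)\Big).
\]
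By homogeneity the terms in $F$ and $G$ cancel. Moreover $\nabla M\cdot\bar G\ge M(\bar G)\ge0$. As $\bar f\ge\min(f_0,f_1)$,
\[
\nabla\Phi\cdot(\bar f,\bar f)=-\bar f\,(f_1-f_0)^2\big(f_0^{-2}+f_1^{-2}\big)\le-\Phi/2 .
\]
This proves \eqref{diss}.

\subsection{Decay and mixing}

Let $w=\sqrt{M\Phi}$, and let $\varphi_x$ be the $\ell^2$ norm of $w$ over the states marked at $x$, so that $I=\sum_x\varphi_x^2$. For such a state $s$, let $s'=\{x,y\}s$. Apply Lemma \ref{convex} to the pair $\{s,s'\}$, choosing the base points as before. This gives
\[
\big(w(s)-w(s')\big)^2\le32\big(\Gamma(s,s')+\Gamma(s',s)\big).
\]
The map $s\mapsto s'$ is a bijection onto the states marked at $y$. The triangle inequality in $\ell^2$ then yields
\[
\cD\ge\frac1{64}\sum_{\{x,y\}}p_{xy}(\varphi_x-\varphi_y)^2+\frac12\sum_x\kappa_x\varphi_x^2\ge\frac\lambda{64}\,I .
\]
This proves \eqref{main}. The statement for $J$ follows from $I(1+hf|\mu)=2h^2J(f|\mu)+o(h^2)$. To bound an eigenvalue, apply it with $\mu=\nu$ to the real and imaginary parts of an eigenfunction, and add.

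For \eqref{mix}, fix two configurations $\eta,\zeta$ and a function $0\le f\le1$. Let $\mu^\theta$ be the product measure with densities $(1-\theta)\eta_x+\theta\zeta_x$. If $\eta_x\ne\zeta_x$, its weights on the states marked at $x$ satisfy $M=\sqrt{\theta(1-\theta)}\,(g_0+g_1)$, and $g_0+g_1$ sums to one over these states. By the Cauchy--Schwarz inequality,
\[
\Big|\frac{\mathrm d}{\mathrm d\theta}\mu^\theta[P_tf]\Big|^2\le\frac{n\,J(P_tf|\mu^\theta)}{\sqrt{\theta(1-\theta)}}\le\frac{n^2e^{-\lambda t/64}}{2\sqrt{\theta(1-\theta)}},
\]
because $J(f|\mu)\le n/2$ for every $\mu$. Integrating in $\theta$ gives $|P_tf(\eta)-P_tf(\zeta)|\le\sqrt{\pi/2}\,n\,e^{-\lambda t/128}$. It remains to average over $\zeta$ with respect to $\nu$. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:2}

We begin with a maximum principle, which implies the first sentence of the theorem.

\begin{lemma}\label{max}
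Suppose that $z_-\le\rho_x/(1-\rho_x)\le z_+$ at all reservoirs. Then the inequalities $z_-\mu(s^0)\le\mu(s^1)\le z_+\mu(s^0)$, for all $s$, are preserved by the dynamics, and they hold for $\nu$.
\end{lemma}

\begin{proof}
Let $G$ refer to $\mu P_t$, and put $v=z_+g_0-g_1$. At a state marked at $x$,
\[
\partial_tv=Qv+\sum_{y\ne x}\kappa_y(\Pi_y^{\mathsf T}-1)v-\kappa_xv+\kappa_x\big(z_+(1-\rho_x)-\rho_x\big)(g_0+g_1).
\]
This linear system has non-negative off-diagonal coefficients, by \eqref{rates}, and a non-negative source. So it preserves $v\ge0$. The function $g_1-z_-g_0$ is treated in the same way. For $\nu$, start from the product measure with odds $z_+$ and let $t\to\infty$.
\end{proof}

Next we compare $\cD$, for $\mu=\nu$, with the entropy production. Put $k(a,b)=a\ln(a/b)-a+b$. Stationarity gives, with $f$ standing for $P_tf$,
\[
-\dt\Ent_\nu(f)=\sum_{\eta\ne\eta'}\nu(\eta)L(\eta,\eta')\,k\big(f(\eta'),f(\eta)\big).
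\]
We always have $k(a,b)\le(a-b)^2/b$. For $a\ge b$ we also have $k(a,b)\le(a-b)\ln(a/b)\le(a-b)^2/\sqrt{ab}$. In both cases
\[
k(a,b)\le(a-b)^2(ab^2)^{-1/3}.
\]

Consider an exchange $\eta\to\eta^{xy}$ with $\eta_x=0$ and $\eta_y=1$. Let $s$ be $\eta$ marked at $x$, and let $s'=\{x,y\}s$. These two states have the same upper configuration; call $z$ the value of $f$ there. With $a=f(\eta^{xy})$ and $b=f(\eta)$, formula \eqref{breg} reads
\[
\Gamma_\Phi(s,s')=(a-b)^2\Big(\frac{z^2}{ab^2}+\frac1z\Big)\ge(a-b)^2(ab^2)^{-1/3}\ge k(a,b).
\]
By Lemma \ref{max}, both $\nu(s^0)$ and $\nu(s^1)$ are at most $\sqrt R\,M(s)$. Hence this exchange produces at most $\sqrt R\,c_{xy}(s)\Gamma(s,s')$. Distinct exchanges correspond to distinct pairs $(s,y)$. Similarly, the two flips between $s^0$ and $s^1$ produce at most $\sqrt R\,\kappa_xM(s)\Phi(s)$. By \eqref{diss},
\[
-\dt\Ent_\nu(P_tf)\le2\sqrt R\,\cD\le-2\sqrt R\,\dt I(P_tf|\nu).
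\]
Both quantities tend to zero as $t\to\infty$. Therefore
\[
\Ent_\nu(f)\le2\sqrt R\,I(f|\nu)\le2R\sum_x\nu\big[(D_xf)^2/f\big].
\]
Taking $f=1+hg$ and letting $h\to0$ gives the variance bound.

Concentration follows by Herbst's argument. Let $|D_xg|\le1$ and $0\le\beta\le1$. Since $(e^\beta-1)^2\le3\beta^2$, we have $\Ent_\nu(e^{\beta g})\le6Rn\beta^2\nu[e^{\beta g}]$. This integrates to $\ln\nu[e^{\beta(g-\nu[g])}]\le6Rn\beta^2$. For $u\le n$, apply Markov's inequality with $\beta=u/(12Rn)$. For $u>n$ the event is empty. \qed

\section{Proof of Theorem \ref{th3}}\label{sec:3}

The right-hand sides of \eqref{mlsi} involve flips at all sites, whereas the dynamics flips only at the reservoirs. The usual way to carry a flip to a reservoir shifts the configuration along a path, and this may change its weight by a factor $R^N$. The next lemma avoids that loss, using nothing but finite energy.

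\begin{lemma}\label{mp}
There are $C,\theta>0$, depending only on $R$, with the following property. Let $\ell\le N$, let $\pi\in\cP_R$ be a measure on $\{0,1\}^\ell$, and put
\[
\cK(g):=\pi\big[(D_1g)^2\big]+\sum_{y<\ell}\pi\big[(g(\eta^{y,y+1})-g(\eta))^2\big].
\]
Then for every $x\le\ell$, we have $\pi[(D_xg)^2]\le CN^4\cK(g)$ and
\[
\pi\big[(D_xg)^2\big]\le CN\,\cK(g)+Ce^{-\theta N^{1/6}}\pi[g^2].
\]
\end{lemma}

\begin{proof}
We first move a flip at a cost which depends on the runs of equal values in $\eta$. We then show that $g$ cannot concentrate on configurations with many long runs unless $\cK(g)$ is large.

\smallskip
\emph{Step 1: moving a flip.} For $\sigma\in\{0,1\}$, a \emph{$\sigma$-gap} of $\eta$ is a pair $a<b$ of consecutive elements of $\{0\}\cup\{y:\eta_y=\sigma\}$. We use the convention $\eta^0=\eta$. One passes from $\eta^b$ to $\eta^a$ by moving a symbol $\sigma$ from $a$ to $b$, through the bonds $(y,y+1)$ with $a\le y<b$. The bond $(0,1)$ stands for the flip at $1$. Each intermediate configuration differs from $\eta$ at no more than three sites, and it determines $\eta$ once $\sigma,a,b,y$ are given.

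Let $e_0,\dots,e_{\ell-1}$ be the terms of $\cK(g)$. It follows that
\[
\pi\Big[\mathbf 1_{(a,b)\text{ is a $\sigma$-gap}}\big(g(\eta^a)-g(\eta^b)\big)^2\Big]\le R^3(b-a)\sum_{a\le y<b}e_y .
\]
Define
\[
W(\eta):=\sum_\sigma\ \sum_{\sigma\text{-gaps }(a,b)}(b-a)^{-4}\big(g(\eta^a)-g(\eta^b)\big)^2 .
\]
Each $y$ belongs to at most $j$ intervals $[a,b)$ of length $j$. So $\pi[W]\le2R^3\sum_jj^{-2}\,\cK(g)\le4R^3\cK(g)$.

Let $U_x(\eta)$ be the sum of the fourth powers of the lengths of the maximal constant runs of $(\eta_1,\dots,\eta_x)$. Write $D_xg$ as a telescopic sum over the $\eta_x$-gaps with $b\le x$. A gap with $b-a\ge2$ encloses a run of length $b-a-1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{UW}
(D_xg)^2\le17\,U_xW .
\end{equation}
Since $U_x\le N^4$, this proves the first bound. Note that $U_{x-1}\le U_x\le16U_{x-1}+1$.

\smallskip
\emph{Step 2: detecting long runs.} Let $\theta=1/(500R)$. Choose a power of two $k_0\ge2$ such that $2ek^7\le e^{\theta k}$ for all $k\ge k_0$. For each power of two $k\ge k_0$, put $n_k=\lceil N/k^6\rceil$.

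A \emph{pattern} $\omega$ of order $k$ is a family of $n_k$ disjoint intervals of length $k$ in $[1,\ell]$, each labelled by $0$ or $1$. It covers $|\omega|=kn_k\ge N^{1/6}$ sites. The number of patterns of order $k$ is at most $(2ek^6)^{n_k}\le k^{-1}e^{\theta kn_k}$. Summing over all orders,
\begin{equation}\label{prior}
\sum_\omega e^{-\theta|\omega|}\le1 .
\end{equation}
Let $m(\omega,\eta)$ be the number of sites of $\omega$ at which $\eta$ disagrees with the label. Put $w(\omega,\eta)=e^{\theta|\omega|-m(\omega,\eta)}$ and
\[
Y_x(\eta):=\sum_{\omega\subset[1,x]}w(\omega,\eta),\qquad
Z_x(\eta):=\sum_{\omega\subset[1,x]}w(\omega,\eta)\frac{m(\omega,\eta)}{|\omega|}.
\]
The function $Y_x$ is non-decreasing in $x$, with $Y_0=0$, and one flip changes it by a factor at most $e$. By \eqref{prior}, the patterns with $m>2\theta|\omega|$ have total weight at most one. Hence
\begin{equation}\label{ZY}
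Z_x\le2\theta Y_x+1 .
\end{equation}

Let $T_*=e^{\theta N^{1/6}}$. If $Y_x(\eta)<T_*$, then no pattern in $[1,x]$ agrees with $\eta$ everywhere. So for each $k$ as above, there are fewer than $N/k^6$ runs of length at least $k$ in $[1,x]$. Therefore
\begin{equation}\label{good}
Y_x(\eta)<T_*\quad\Longrightarrow\quad U_x(\eta)\le k_0^3N+\sum_k(2k)^4\frac N{k^6}\le CN .
\end{equation}

\smallskip
\emph{Step 3: escaping from long runs.} Let $A_T=\{Y_\ell\ge T\}$. We claim that for $1/\theta\le T\le T_*$,
\begin{equation}\label{rec}
\pi\big[g^2\mathbf 1_{A_T}\big]\le e^{-1}\pi\big[g^2\mathbf 1_{A_{T/e}}\big]+CN\,\cK(g).
\end{equation}
For $\eta\in A_T$, let $X=X(\eta)$ be the first $x$ with $Y_x(\eta)\ge T$. Define
\[
q(\eta,y):=\frac1{Y_X(\eta)}\sum_{\omega\subset[1,X]}\frac{w(\omega,\eta)}{|\omega|}\,\mathbf 1\{y\in\omega,\ \eta\text{ agrees with }\omega\text{ at }y\},
\]
and set $q(\eta,\cdot)=0$ outside $A_T$. By \eqref{ZY}, $\sum_yq(\eta,y)=1-Z_X/Y_X$ lies in $[1/2,1]$. Also $U_X\le CN$, by \eqref{good} at $X-1$. Using \eqref{UW}, we obtain for $\eta\in A_T$
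\begin{equation}\label{escape}
g(\eta)^2\le2\sum_yq(\eta,y)g(\eta)^2\le4\sum_yq(\eta,y)g(\eta^y)^2+CNW(\eta).
\end{equation}

We now bound the total weight $\sum_yq(\zeta^y,y)$ received by a configuration $\zeta$. It vanishes unless $\zeta\in A_{T/e}$. A pattern contributing to $q(\zeta^y,y)$ disagrees with $\zeta$ at $y$, and has $w(\omega,\zeta^y)=e\,w(\omega,\zeta)$. Let $\bar x\in[0,\ell]$ be the largest index with $Y_{\bar x}(\zeta)<eT$.

The sites $y$ with $X(\zeta^y)\le\bar x$ contribute at most $eZ_{\bar x}(\zeta)/T$ in total. Any other contributing $y$ has $X(\zeta^y)=\bar x+1$, because $Y_{\bar x+1}(\zeta^y)\ge Y_{\bar x+1}(\zeta)/e\ge T$. These sites contribute at most $e^2Z_{\bar x+1}(\zeta)/Y_{\bar x+1}(\zeta)$. By \eqref{ZY} and $1/T\le\theta$, each of the two amounts is at most $(2e^2+e)\theta$. Thus
\[
\sum_yq(\zeta^y,y)\le40\,\theta\,\mathbf 1_{A_{T/e}}(\zeta).
\]
Integrate \eqref{escape} over $A_T$, and use $\pi(\zeta^y)\le R\pi(\zeta)$ and $160R\theta\le e^{-1}$. This proves \eqref{rec}.

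\smallskip
\emph{Step 4: conclusion.} Iterating \eqref{rec} from $T_*$ until $T<1/\theta$ gives
\[
\pi\big[g^2\mathbf 1_{A_{T_*}}\big]\le CN\,\cK(g)+(\theta T_*)^{-1}\pi[g^2].
\]
This bound is trivially true if $T_*<1/\theta$. If one of $\eta,\eta^x$ lies outside $A_{T_*}$, then \eqref{UW} and \eqref{good} bound $(D_xg(\eta))^2$ by $CN$ times the value of $W$ at that configuration. If both lie in $A_{T_*}$, we use $(D_xg)^2\le2g(\eta)^2+2g(\eta^x)^2$. Since $\pi(\eta)\le R\pi(\eta^x)$, integration concludes the proof.
\end{proof}

We return to the theorem. For each path of the network, condition $\nu$ on the configuration outside this path. The conditional law belongs to $\cP_R$, so Lemma \ref{mp} applies to it. The flips at the first site of a path have rates at least $1/(1+R)$, and the exchanges along it have rates at least one. Summing over sites and paths, and replacing $g$ by $g-\nu[g]$, we get
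\[
\sum_x\nu\big[(D_xg)^2\big]\le CN^2\cE(g)+CN^de^{-\theta N^{1/6}}\Var_\nu(g).
\]
For $N\ge N_0(d,R)$, the last term is absorbed by the left-hand side, thanks to \eqref{mlsi}. For $N<N_0$ we use the first bound of the lemma instead. In all cases,
\begin{equation}\label{compare}
\sum_x\nu\big[(D_xg)^2\big]\le C(d,R)\,N^2\,\cE(g).
\end{equation}
Together with \eqref{mlsi}, this proves \eqref{poinc}.

Now let $\mu_0\in\cP_{R'}$ and $f=\mu_t/\nu$. By Theorem \ref{th2}, $f(\eta^x)\le RR'f(\eta)$ at all times. Hence $(D_xf)^2/f\le(1+R')^2(D_x\sqrt f)^2$. By \eqref{mlsi} and \eqref{compare}, which we may use with $R'$ in place of $R$,
\[
H(\mu_t|\nu)\le C(d,R')\,N^2\,\cE(\sqrt f).
\]
Finally, the inequality $b\ln(a/b)\le2\sqrt b\,(\sqrt a-\sqrt b)$ gives
\[
\dt H(\mu_t|\nu)=\nu[fL\ln f]\le2\nu\big[\sqrt fL\sqrt f\big]=-2\cE(\sqrt f).
\]
This proves \eqref{eep}. \qed

\section{Stronger speed change}\label{sec:strong}

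When the reservoirs are close to each other, Lemma \ref{max} confines the chemical potential to a short interval. On this interval one can use a much more concave weight.

\begin{proposition}\label{strong}
There is an absolute constant $\theta_0>0$ with the following property. Assume \eqref{H} with $\varepsilon=1/4$, and assume that the odds $\rho_x/(1-\rho_x)$ of all reservoirs lie in an interval $[z,(1+\theta_0)z]$. Then the eigenvalue bound of Theorem \ref{th1} holds. So do Theorems \ref{th2} and \ref{th3}, with the multiples of $R$ in Theorem \ref{th2} replaced by constants depending only on $R$.
\end{proposition}

\begin{proof}
Take $K=1/2$ in the definition of $Q$. Lemma \ref{coupling} applies, and so does Lemma \ref{max}. For $\mu=\nu$, the ratio $h=g_1/(zg_0)$ therefore lies in $[1,1+\theta_0]$. Assume $\theta_0\le1$, and replace the geometric mean by
\[
M(g_0,g_1):=g_0\Big(1-\frac{(h-1)^2}{2\theta_0}\Big).
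\]
This function is concave and homogeneous of degree one. For $h\in[1,1+\theta_0]$ it satisfies $g_0/2\le M\le g_0$. In particular $M(\bar G)\ge0$ at each reservoir. Its remainder is
\[
\Gamma_M(s,s')=\frac{g_0'\,(h'-h)^2}{2\theta_0}.
\]

In the setting of Lemma \ref{convex}, normalize $g_0(s)=1$, and write $G(s')=(a,zb)$. The values $a,b$ at the two ends of an edge are within a factor two, so all of them are bounded above and below by absolute constants. Along each edge,
\[
|b-h(s)a|=a\,|h(s')-h(s)|\le C\sqrt{\theta_0b_M}.
\]
Following at most two edges gives $|a-1|+|b-h(s)|\le C\sqrt{\theta_0b_M}$. As a function of $(a,b)$, $M$ has a gradient bounded by an absolute constant on the convex cone $1\le b/a\le1+\theta_0$. It is also bounded below on $\cC$. Thus Lemma \ref{convex} holds with $\gamma=C\sqrt{\theta_0}$.

Choose $\theta_0$ so that $\gamma\le1/384$. Then \eqref{K} holds, and the proofs of \eqref{diss} and of $\cD\ge\lambda I/64$ apply without change for $\mu=\nu$. This gives the eigenvalue bound. The only further property of $M$ used in Section \ref{sec:2} is that it is comparable to $g_0$ and $g_1$, with constants depending on $R$. Section \ref{sec:3} uses only the conclusions of Theorem \ref{th2}.
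\end{proof}

\section{Large deviations and exponential decay}\label{sec:ld}

The last section of \cite{BLMV} recalls a general argument showing that the stationary large deviation functional does not increase along the hydrodynamic equation. Theorem \ref{th3} supplies a rate. For equal reservoirs, a passage from microscopic to macroscopic entropy decay appears in \cite{BT}.

Let $V=\{1,\dots,N\}^d$. Suppose that Theorem \ref{th3} applies for every $N$ with the same $R$, and write $\nu_N$ for the steady state. For a profile $u:[0,1]^d\to[0,1]$, let $\dist(\eta,u)$ be a distance for the weak topology between $N^{-d}\sum_x\eta_x\delta_{x/N}$ and $u\,\mathrm dx$. We say that measures $\mu_N$ \emph{concentrate on $u$} if $\dist(\eta,u)\to0$ in $\mu_N$-probability. We make two assumptions on a trajectory $(u_t)$.

\begin{enumerate}
\item[(a)] If $\mu_N$ concentrates on $u_0$, then $\mu_NP_{tN^2}$ concentrates on $u_t$.
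\item[(b)] For $u=u_t$, $t\ge0$, the following holds with both the upper and the lower limit in $N$:
\[
\cG(u)=\lim_{r\to0}\lim_{N\to\infty}-N^{-d}\ln\nu_N\big(\dist(\eta,u)\le r\big).
\]
\end{enumerate}
These are the hydrodynamic limit and the static large deviation principle. For simple exclusion with reservoirs on two opposite faces, see \cite{BDGJL,Fa}; in dimension one, $\cG$ is the non-local functional of Derrida, Lebowitz and Speer \cite{DLS}.

\begin{proposition}
Assume {\rm(a)} and {\rm(b)}. If $u_0$ is continuous and $a\le u_0\le1-a$ with $a>0$, then
\[
\cG(u_t)\le e^{-t/C}\,\cG(u_0),\qquad C=C(d,R,a).
\]
\end{proposition}

\begin{proof}
We construct initial laws of finite energy which concentrate on $u_0$ and have asymptotically minimal entropy. Split $V$ into $k^d$ boxes $B$ of side about $N/k$. Let $\eta(B)$ be the number of particles in $B$, and put
\[
m_B=\Big\lfloor\sum_{x\in B}u_0(x/N)\Big\rfloor,\qquad S(\eta)=\sum_B|\eta(B)-m_B|,\qquad A=\frac{2R}a .
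\]
The measure $\mu_{N,k}=A^{-S}\nu_N/\nu_N[A^{-S}]$ belongs to $\cP_{AR}$.

Let $\chi(j)=\mu_{N,k}(\eta(B)=j)$. For $j\ge m_B$, counting the ways to add a particle gives $(j+1)\chi(j+1)\le|B|(R/A)\chi(j)$. Since $j+1\ge a|B|$, we get $\chi(j+1)\le\chi(j)/2$. Exchanging the roles of particles and holes, $\chi(j-1)\le\chi(j)/2$ for $j\le m_B$. Hence $\mu_{N,k}[S]\le4k^d$.

Next, $H(\mu_{N,k}|\nu_N)\le-\ln\nu_N[A^{-S}]$. Fix $k$ and $\epsilon>0$. If $r$ is small and $N$ is large, then $S\le\epsilon N^d$ on $\{\dist(\eta,u_0)\le r\}$. By (b),
\[
\limsup_{N\to\infty}N^{-d}H(\mu_{N,k}|\nu_N)\le\cG(u_0).
\]
If $k=k_N\to\infty$ slowly enough, this bound persists and $\mu_N=\mu_{N,k_N}$ concentrates on $u_0$.

Let $E=\{\dist(\eta,u_t)\le r\}$. The entropy inequality and \eqref{eep} give
\[
(\mu_NP_{tN^2})(E)\,\ln\frac1{\nu_N(E)}\le\ln2+e^{-t/C}H(\mu_N|\nu_N).
\]
The first factor tends to one by (a). Divide by $N^d$, let $N\to\infty$, and then let $r\to0$.
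\end{proof}

\end{document}
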